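# An exact envelope for the non-Gaussianity of relaxations in glasses and liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a material-independent law for the non-Gaussianity parameter $\alpha_2(t)$. For Brownian particles in equilibrium, with arbitrary interactions and at any temperature, we prove that $1+\alpha_2(t)\le D_0/D(t)$ at all times. Here $D_0$ is the bare and $D(t)$ the time-dependent diffusion coefficient. The bound is sharp for every value of their ratio, and it has a sharp counterpart for collective hopping with a fixed step length. A second inequality governs the $\beta$-regime. If the mean square displacement approaches its plateau as $t^{-a}$, with $0<a<1$, then $\alpha_2$ grows at most as $t^{1-a}$. A solvable model attains this exponent for every $a$. The growth $\propto\sqrt t$, previously proposed as universal, is thus the extremal growth for $a=1/2$ and one member of a continuous family.

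---

A particle in a super-cooled liquid spends most of its time in a cage formed by its neighbors. During a given interval a few particles travel far while the others hardly move [1]. The simplest measure of this dynamic heterogeneity is the non-Gaussianity parameter (NGP) $\alpha_2(t)$ [2]. It is accessible in simulations [3] and, by particle tracking, in colloids [4]. It rises during the $\beta$-relaxation and falls once diffusion sets in.

Caprion, Matsui and Schober [5] found in simulations of selenium and of a Lennard-Jones mixture that the rise follows one curve, $\alpha_2\propto\sqrt t$, for all temperatures studied. They obtained the same behavior numerically from a model of collective hopping, and conjectured that it holds in all glass-formers.

The NGP has also been calculated in mode-coupling theory [6], for cage-to-cage motion in a periodic field [7], in the Lorentz model [8] and in high dimensions [9]. Its final decay has been treated with fluctuating mobilities [10,11]. Each of these results depends on a particular model or approximation.

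The closest model-independent results come from probability theory. The decomposition of Lyons and Zheng [12], and its analogue for Markov chains [13], bound the moments of an equilibrium displacement by those of unhindered motion. Related Gaussian tail bounds were given recently in Ref. [14]. These estimates take no account of caging. On a plateau of the mean square displacement (MSD), the moment bound allows $\alpha_2$ to grow as $t^2$. Cutting off the Gaussian tail improves this to $t\ln t$, however flat the plateau is.

In this letter we determine how much non-Gaussianity a given MSD permits. First we state two inequalities. One gives the exact maximum of $\alpha_2$ at each time, and the other the largest possible growth exponent in the $\beta$-regime. We then prove them, and finally show with solvable models that neither the maximum nor the exponent can be lowered.

We consider two kinds of dynamics, both started in the equilibrium distribution $\pi$. In both, $x$ is one unwrapped Cartesian coordinate of a tagged particle.

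The first is Brownian dynamics of any number of particles in any smooth potential $\Phi$. The coordinates are periodic or confined, so that $\pi\propto e^{-\Phi/k_BT}$ is normalizable. The generator is $\pi^{-1}\nabla\cdot\pi\mathbf D\nabla$. The diffusion matrix $\mathbf D$ is smooth, bounded and positive, and may contain hydrodynamic interactions. We denote by $D_0$ an upper bound on its element $\mathbf D_{xx}$. For this dynamics we set $\ell=0$ below.

The second is hopping among finitely many configurations $n$, with rates that obey $\pi_nk_{nn'}=\pi_{n'}k_{n'n}$. A jump may move any number of atoms. It changes $x$ by $\xi_{nn'}=-\xi_{n'n}\in\{0,\pm\ell\}$. Here $D_0$ is an upper bound on $\frac12\sum_{n'}k_{nn'}\xi_{nn'}^2$.

With $M_k(t)=\langle\Delta x^k(t)\rangle$, the NGP is

$$\alpha_2(t)=\frac{M_4(t)}{3M_2(t)^2}-1. \tag{1}$$

In an isotropic three-dimensional system this equals the usual $3\langle\Delta r^4\rangle/5\langle\Delta r^2\rangle^2-1$.

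Our main result is that, *for both kinds of dynamics and all $t>0$,*

$$M_4(t)\le(6D_0t+\ell^2)\,M_2(t), \tag{2}$$

$$M_4(t)\le 60D_0\int_0^t[M_2(t)-M_2(s)]\,ds+\ell^2M_2(t). \tag{3}$$

Both inequalities are linear in the moments and independent of the system size. They therefore survive averaging over species, over quenched disorder, and over the frozen but internally equilibrated basins of a glass.

For Brownian dynamics, with $D(t)=M_2(t)/2t$, Eq. (2) reads

$$1+\alpha_2(t)\le\frac{D_0}{D(t)}\le\frac{D_0}{D(\infty)}. \tag{4}$$

The second step holds because $D(t)$ does not increase; see Eq. (7). Once the MSD has reached a value $M_{\rm p}$, all curves $1+\alpha_2(t)$ lie under the straight line $2D_0t/M_{\rm p}$, whatever the potential and the temperature.

Equation (3) is stronger when the MSD is flat. Suppose that $M_2(t)-M_2(s)\le cs^{-a}$ for all $s\le t$, with $0<a<1$. Then

$$1+\alpha_2(t)\le\frac{20\,cD_0}{(1-a)M_2(t)^2}\;t^{1-a}+\frac{\ell^2}{3M_2(t)}. \tag{5}$$

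Only times up to $t$ enter, so Eq. (5) also applies to the finite plateau of a liquid. On a plateau that persists, a growth $\alpha_2\propto t^\theta$ requires $\theta\le1-a$.

We give the proof first for Brownian dynamics, in units where $D_0=1$ and the time of observation is $t=1$. Round brackets denote scalar products with weight $\pi$. Let $\hat x$ be the unit vector along $x$ in configuration space, and put

$$B\phi=\mathbf D^{1/2}\nabla\phi,\qquad E\phi=i\phi\,\mathbf D^{1/2}\hat x,\qquad C_q=B+qE .$$

Then $\|E\|\le1$ and the generator is $-B^\dagger B$. Conjugation by $e^{iqx}$ replaces $\nabla$ by $\nabla+iq\hat x$. Hence

$$F(q,\tau)=\langle e^{iq\Delta x(\tau)}\rangle=(1,e^{-\tau C_q^\dagger C_q}1).$$

This function is real, so the odd moments vanish.

As in the supersymmetric treatment of diffusion operators [15], we combine scalar and vector functions and define the self-adjoint operators

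$$\mathcal D=\begin{pmatrix}0&B^\dagger\\ B&0\end{pmatrix},\qquad \mathcal E=\begin{pmatrix}0&E^\dagger\\ E&0\end{pmatrix},\qquad H=\mathcal D^2 .$$

Let $\eta=E1$, placed in the lower component. Since $C_q1=q\eta$,

$$1-F(q,\tau)=q^2\int_0^\tau\big(\eta,e^{-s(\mathcal D+q\mathcal E)^2}\eta\big)\,ds. \tag{6}$$

Let $w$ be the spectral measure of $H$ in the vector $\eta$. Its total mass is at most one. With $h_k(\lambda)=\int_0^1s^ke^{-\lambda s}ds$, the lowest order of Eq. (6) gives the known representation of the MSD [16],

$$M_2(\tau)=2\tau\int h_0(\lambda\tau)\,w(d\lambda). \tag{7}$$

The next order gives $M_4(1)=-24\psi$, where $\psi$ is the coefficient of $q^2$ in the integral in Eq. (6) at $\tau=1$. We shall bound $-\psi$ using only self-adjointness and $\|\mathcal E\|\le1$.

To justify the expansion, write $e^{-sz^2}$ as a Gaussian average of $e^{i\sigma z}$ over $\sigma$, as in Ref. [17]. The $k$th term of the Dyson series of $e^{i\sigma(\mathcal D+q\mathcal E)}$ has norm at most $|q\sigma|^k/k!$. Thus $F$ is entire in $q$ and all moments exist. The coefficients are also continuous under strong convergence of $e^{i\sigma\mathcal D}$. We may therefore approximate $\mathcal D$ by step functions of itself, and assume that it has finitely many distinct eigenvalues.

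Choose an orthonormal eigenbasis of $\mathcal D$, with eigenvalues $y_\nu$. Put $\eta(s)=e^{-sH}\eta$, and let $g_\nu(s)$ and $\tilde g_\nu(s)$ be the components of $\mathcal E\eta(s)$ and $\mathcal E\mathcal D\eta(s)$. We have

$$(\mathcal D+q\mathcal E)^2=H+q(\mathcal D\mathcal E+\mathcal E\mathcal D)+q^2\mathcal E^2 ,$$

and second-order perturbation theory gives

$$\psi=\sum_\nu\big[Q_{y_\nu^2}(y_\nu g_\nu+\tilde g_\nu)-\chi(g_\nu)\big]. \tag{8}$$

The two quadratic forms act on functions on $[0,1]$:

$$\chi(g)=\iint_{s+s'\le1}g(s)g(s')\,ds\,ds',$$

$$Q_\mu(g)=\iint_{s+s'\le1}K(1-s-s')\,g(s)g(s')\,ds\,ds' .$$

Here $K(s)=(1-e^{-\mu s})/\mu$, with $K(s)=s$ for $\mu=0$. For complex $g$ one adds the values of a form on the real and imaginary parts.

These forms are indefinite. To control them we look for a constant $\kappa>0$ and a nonnegative quadratic form $Z$, both independent of $\mu$, such that

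$$(1+\mu/\kappa)\,Q_\mu(g)+Z(g)\ge0 \tag{9}$$

for all $\mu\ge0$ and all smooth real $g$.

Suppose that Eq. (9) holds. The Cauchy–Schwarz inequality gives

$$Z(yg+\tilde g)\le(1+y^2/\kappa)\,[\kappa Z(g)+Z(\tilde g)],$$

and hence

$$-\psi\le\sum_\nu\big[(\chi+\kappa Z)(g_\nu)+Z(\tilde g_\nu)\big].$$

The form $\chi+\kappa Z$ is nonnegative, as the limit $\mu\to\infty$ of Eq. (9) shows. Only finitely many exponentials $e_\lambda(s)=e^{-\lambda s}$ occur. On their span, each of the two forms is a sum of squares of linear functionals. These functionals act on the variable $s$ and commute with $\mathcal E$. After summation over $\nu$, each square is the squared norm of $\mathcal E$ applied to a vector, and it does not decrease when $\mathcal E$ is omitted. We obtain

$$-\psi\le\int\big[h_1(\lambda)+(\lambda+\kappa)Z(e_\lambda)\big]\,w(d\lambda), \tag{10}$$

where we used $\chi(e_\lambda)=h_1(\lambda)$. All details of the interaction have now dropped out.

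We need two solutions of Eq. (9), one for each of our inequalities. In constructing them, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,1)$, and a bar denotes reflection, $\bar Y(s)=Y(1-s)$. Put

$$f(s)=sg(s),\qquad u(s)=\int_0^sK(s-s')g(s')\,ds',\qquad U=u(1).$$

Then $u''+\mu u'=g$, $u(0)=u'(0)=0$ and $Q_\mu(g)=\langle g,\bar u\rangle$. If $v$ is any solution of $-v''-\mu v'=g$ with $v(1)=0$, the smooth function $Y=v/(1-s)$ obeys

$$f=-[s(1-s)Y']'+Y'+\mu\,[sY-s(1-s)Y']. \tag{11}$$

The first term is the Legendre operator. With $\Lambda(Y)=\int_0^1s(1-s)Y'^2ds$, integration by parts gives

$$\langle f,Y\rangle=\Lambda(Y)+\tfrac12[Y(1)^2-Y(0)^2]+\tfrac\mu2\|Y\|^2. \tag{12}$$

To prove Eq. (3) we take $v=UK/K(1)-u$. Then $Y(0)=0$ and

$$Q_\mu(g)=U^2/K(1)-\langle f,\bar Y\rangle\ge-\|f\|\,\|Y\|.$$

Equation (12) shows that $\frac\mu2\|Y\|\le\|f\|$.

We also have $\|Y\|\le\|f\|$. Indeed, with $K=0$ for negative arguments, the Green function that gives $v$ from $g$ is

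$$\mathcal G(s,s')=K(s)K(1-s')/K(1)-K(s-s').$$

As a function of $s$ it rises from zero until $s=s'$, and then falls convexly to zero at $s=1$. Its maximum is at most $s'(1-s')$, because $h_0(\lambda)h_0(\lambda')\le h_0(\lambda+\lambda')$ by Chebyshev's integral inequality. Hence $0\le\mathcal G\le s'(1-s)$, and $|Y(s)|\le\int_0^1|f|\,ds'\le\|f\|$.

Adding the two estimates gives $(1+\mu/2)\|Y\|\le2\|f\|$. Thus Eq. (9) holds with $\kappa=2$ and $Z(g)=2\|f\|^2$. Since $(\lambda+2)se^{-\lambda s}\le2$ on $[0,1]$, we have $(\lambda+2)Z(e_\lambda)\le4h_1(\lambda)$. Equations (10) and (7) now give

$$-24\psi\le120\int h_1\,dw=60\int_0^1sM_2'(s)\,ds=60\int_0^1[M_2(1)-M_2(s)]\,ds, \tag{13}$$

which is Eq. (3).

The sharp constant in Eq. (2) needs a form $Z$ that vanishes on constants, since $\lambda=0$ corresponds to free diffusion. We claim that Eq. (9) holds with

$$\kappa=4,\qquad Z(g)=2j^2+\tfrac12\big(\|f\|^2-3\langle f,s\rangle^2\big), \tag{14}$$

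where

$$j=\tfrac12\int_0^1(1-s)(3s-1)\,g(s)\,ds .$$

The bracket in Eq. (14) is the squared distance of $f$ from the multiples of $s$, so $Z\ge0$.

This time we take $v=U-u$. Then $Y(0)=U$. With $W=Y(1)=u'(1)$ we have $\int_0^1g\,ds=W+\mu U$, and so

$$Q_\mu(g)=U(W+\mu U)-\langle f,\bar Y\rangle. \tag{15}$$

Let $P_1=2s-1$ and $P_2=6s^2-6s+1$ be the shifted Legendre polynomials. Write $Y=m+bP_1+R$, with $R$ orthogonal to $1$ and $P_1$. Put $r=\langle R,P_2\rangle$, $R_0=R(0)$ and $R_1=R(1)$. Then

$$U=m-b+R_0,\qquad W=m+b+R_1,$$

$$\|Y\|^2=m^2+\tfrac13b^2+\|R\|^2,\qquad\Lambda(Y)=\tfrac23b^2+\Lambda(R).$$

Integrating Eq. (11) against $1$ and $P_1$ gives

$$\begin{aligned}
\langle f,1\rangle&=2b+R_1-R_0+\mu\left(\tfrac12m-\tfrac16b\right),\\
\langle f,1-3P_1\rangle&=-2R_1-4R_0+\mu\left(2r-\tfrac23b\right),\\
j&=-\tfrac12(W+\mu U)+\langle f,1\rangle+\tfrac14\langle f,1-3P_1\rangle\\
&=-\tfrac12m+\tfrac32b-2R_0+\mu\left(\tfrac16b-\tfrac12R_0+\tfrac12r\right).
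\end{aligned} \tag{16}$$

Now define $\rho=1+\mu/4$, $G=\frac23b-R_0$ and

$$L=Y+\bar Y-2m+2r(1-3P_1)=R+\bar R+2r(1-3P_1).$$

The function $L$ is orthogonal to $s$, and $\|L\|^2\le4\|R\|^2+16r^2$. Completing the square in each term of Eq. (14) gives

$$Z(g)/\rho\ge4jG-2\rho G^2+\langle f,L\rangle-\tfrac12\rho\|L\|^2 .$$

When we add Eq. (15), the term containing $\bar Y$ cancels:

$$\begin{aligned}
Q_\mu(g)+Z(g)/\rho\ge{}&U(W+\mu U)+\langle f,Y\rangle-2m\langle f,1\rangle+2r\langle f,1-3P_1\rangle\\
&+4jG-\rho\,(2G^2+2\|R\|^2+8r^2).
\end{aligned}$$

We insert Eqs. (12) and (16) and collect terms. With $N=m-\frac53b+2R_0$, the right-hand side equals

$$\begin{aligned}
&\left(1+\tfrac\mu2\right)\big[N^2+(R_0-2r)^2\big]+\tfrac12(R_0+R_1-4r)^2\\
&\qquad+\big[\Lambda(R)-2\|R\|^2-20r^2\big].
\end{aligned} \tag{17}$$

The Legendre operator has eigenvalues $k(k+1)$, and $R$ contains only the modes $k\ge2$. Therefore $\Lambda(R)\ge6\|R\|^2$. Moreover $\|R\|^2\ge5r^2$, since $\|P_2\|^2=1/5$. The last bracket in Eq. (17) is thus nonnegative, and the claim is proved.

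It remains to evaluate Eq. (10) for this form. We show that

$$(\lambda+4)Z(e_\lambda)\le\tfrac12h_0(\lambda)-h_1(\lambda)\qquad(\lambda\ge0). \tag{18}$$

Explicitly,

$$Z(e_\lambda)=\frac{[\lambda^2-4\lambda+6-(2\lambda+6)e^{-\lambda}]^2}{2\lambda^6}+\frac{h_2(2\lambda)-3h_2(\lambda)^2}{2}.$$

The right side of Eq. (18) minus the left side is entire in $\lambda$ and vanishes at $\lambda=0$. After multiplication by $2\lambda^6e^{2\lambda}$, its Taylor series therefore has no terms below $\lambda^7$. Up to a polynomial of degree six, this product equals

$$\left(\tfrac74\lambda^4+3\lambda^3-64\lambda^2+168\lambda-96\right)e^{2\lambda}+\left(\lambda^5+6\lambda^4-112\lambda^2-144\lambda+192\right)e^{\lambda}.$$

Write $(k)_l=k(k-1)\cdots(k-l+1)$. For $k\ge7$ the coefficient of $\lambda^k/k!$ is $2^k\gamma_k+\gamma'_k$, where

$$\gamma_k=\tfrac7{64}(k)_4+\tfrac38(k)_3-16(k)_2+84k-96,$$

$$\gamma_k'=(k)_5+6(k)_4-112(k)_2-144k+192 .$$

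For $k=7$ and $k=8$ the coefficient is $840$ and $6944$, respectively. For all $k\ge7$ we have $\gamma'_k>0$, since $6(k)_4\ge120(k)_2$ and $(k)_5\ge360k$. Furthermore $\gamma_9=111/4$ and $\gamma_{10}=501/4$, and the second difference of $\gamma_k$, namely $\frac{21}{16}(k)_2+\frac94k-32$, is positive for $k\ge9$. All the coefficients are therefore positive, which proves Eq. (18).

Equations (10), (18) and (7) give

$$-24\psi\le12\int h_0\,dw=6M_2(1). \tag{19}$$

This is Eq. (2).

For hopping dynamics we replace the vector functions by functions on the transitions $n\to n'$, with weight $\pi_nk_{nn'}/2$. We set

$$B\phi=\phi_{n'}-\phi_n,\qquad E\phi=\tfrac i2\,\xi\,(\phi_n+\phi_{n'}),$$

$$C_q\phi=e^{iq\xi/2}\phi_{n'}-e^{-iq\xi/2}\phi_n .$$

Detailed balance again gives $F=(1,e^{-\tau C_q^\dagger C_q}1)$ and $\|E\|^2\le D_0=1$. The bounds (13) and (19) on $\psi$ therefore remain valid.

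There are two changes in the relation of $\psi$ to $M_4$. First, $C_q1=(2/\ell)\sin(q\ell/2)\,\eta$. Secondly, $C_q=B+qE-\frac18q^2\xi^2B+O(q^3)$, which adds $-\frac18q^2(\xi^2H+H\xi^2)$ to $C_qC_q^\dagger$. Equation (7) is unaffected, while

$$M_4(1)=-24(\psi+\delta)+\ell^2M_2(1),$$

$$\delta=\tfrac14\,{\rm Re}\int_0^1\big(\xi^2\eta(s),\,\eta-\eta(1-s)\big)\,ds .$$

Since $\xi^2\eta=\ell^2\eta$, the first part of the last integral equals $\ell^2\int h_0(\lambda)\,dw$. By the Cauchy–Schwarz inequality, the second part has modulus at most $\ell^2\int h_0(2\lambda)\,dw$, which is no larger. Thus $\delta\ge0$, and Eqs. (2) and (3) hold for hopping as well.

To see that the results are optimal, we use a simple model. Independent Brownian particles sit in harmonic cages whose relaxation rates $\lambda$ have the distribution $w$. The value $\lambda=0$ describes a free particle. Any missing mass of $w$ describes frozen particles, the limit $\lambda\to\infty$. Each displacement is Gaussian, so in physical units

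$$M_2=2D_0t\int h_0(\lambda t)\,dw,\qquad M_4=12D_0^2t^2\int h_0(\lambda t)^2\,dw. \tag{20}$$

We draw three conclusions from this model.

First, let a fraction $p$ of the particles be free and the rest frozen. Then $1+\alpha_2=1/p=D_0/D(t)$ at all times, so Eq. (4) is sharp for every value of $D_0/D(t)$. Replacing the free particles by simple random walkers with step $\ell$ gives equality in Eq. (2) for hopping.

Secondly, by Eq. (7), the model reproduces the entire MSD curve of any Brownian system. The inequality $e^{-\lambda}\ge1-\lambda$ is equivalent to $h_0^2\ge h_1$, so the model has

$$M_4(t)\ge6D_0\int_0^t[M_2(t)-M_2(s)]\,ds .$$

Equation (3) is thus attained within a factor of ten, for every possible Brownian MSD and at all times simultaneously. No cooperative mechanism can exceed the fourth moment of a static mixture of cages with the same $D_0$ and MSD by more than this factor.

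Thirdly, take $w(d\lambda)\propto\lambda^a\,d\lambda$ on an interval $(0,\lambda_0)$, with $0<a<1$. The substitution $z=\lambda t$ in Eq. (20) gives, for $t\to\infty$,

$$M_2(\infty)-M_2(t)\propto t^{-a},\qquad\alpha_2(t)\propto t^{1-a}\int_0^\infty z^{a-2}(1-e^{-z})^2dz .$$

The exponent in Eq. (5) is therefore exact, and every growth exponent between 0 and 1 occurs in equilibrium.

This fixes the place of the square-root law. The overdamped long-wavelength modes of a three-dimensional elastic solid approach the plateau as $\int d^3k\,k^{-2}e^{-ck^2t}\propto t^{-1/2}$. For any Brownian system whose MSD behaves in this way, $\sqrt t$ is the fastest possible growth of the NGP. A faster approach to the plateau excludes a sustained $\sqrt t$ law. The slower critical decay of mode-coupling theory [6], with $a<1/2$, is compatible with it.

Collective hopping does not by itself select the exponent $1/2$ either. The familiar picture of double wells with distributed barriers [18] shows this. Let groups of atoms flip between two configurations at the rate $k=k_0e^{-\epsilon/k_BT}$, each atom moving by $\pm\ell$. Then $M_2=\frac12\ell^2\langle1-e^{-2kt}\rangle$ and $M_4=\ell^2M_2$. Adding an independent Gaussian vibration of variance $M_{\rm p}$ gives

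$$\alpha_2=\frac{M_2(\ell^2-3M_2)}{3(M_{\rm p}+M_2)^2},$$

which is proportional to $M_2$ while few groups have flipped. For a density of barriers $\propto e^{\epsilon/\epsilon_0}$ on $(0,\epsilon_{\max})$, the substitution $z=2kt$ yields $M_2\propto t^\theta\int z^{-1-\theta}(1-e^{-z})\,dz$, with $\theta=k_BT/\epsilon_0$. For $\theta<1$ the integral tends to a constant in the window $1\ll k_0t\ll e^{\epsilon_{\max}/k_BT}$. The exponent then varies with temperature.

Some questions remain open. Our proof needs stationarity and overdamped or hopping dynamics. It does not cover aging, or the inertial dynamics simulated in Ref. [5], and it does not dispute that $\sqrt t$ describes those data. The bounds are optimal over all systems, and a particular liquid can lie far below them. The best constant in Eq. (3) is also unknown; free diffusion shows that it is at least 12.

In summary, detailed balance imposes an exact, material-independent envelope on the non-Gaussianity. For Brownian particles it is $1+\alpha_2(t)\le D_0/D(t)$. In the $\beta$-regime the growth exponent of the NGP is at most $1-a$, where $a$ describes the approach of the MSD to its plateau. Both statements are sharp, and both relate quantities that can be measured from the same particle trajectories.

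---

[1] M. D. Ediger, Annu. Rev. Phys. Chem. **51**, 99 (2000).

[2] A. Rahman, Phys. Rev. **136**, A405 (1964).

[3] W. Kob, C. Donati, S. J. Plimpton, P. H. Poole and S. C. Glotzer, Phys. Rev. Lett. **79**, 2827 (1997).

[4] E. R. Weeks, J. C. Crocker, A. C. Levitt, A. Schofield and D. A. Weitz, Science **287**, 627 (2000).

[5] D. Caprion, J. Matsui and H. R. Schober, Phys. Rev. Lett. **85**, 4293 (2000); arXiv:cond-mat/0005086.

[6] M. Fuchs, W. Götze and M. R. Mayr, Phys. Rev. E **58**, 3384 (1998).

[7] B. Vorselaars, A. V. Lyulin, K. Karatasos and M. A. J. Michels, Phys. Rev. E **75**, 011504 (2007).

[8] F. Höfling, T. Franosch and E. Frey, Phys. Rev. Lett. **96**, 165901 (2006).

[9] G. Biroli, P. Charbonneau, G. Folena, Y. Hu and F. Zamponi, Phys. Rev. Lett. **128**, 175501 (2022); arXiv:2109.11822.

[10] A. V. Chechkin, F. Seno, R. Metzler and I. M. Sokolov, Phys. Rev. X **7**, 021002 (2017).

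[11] B. Bagchi, arXiv:2607.00767 (2026).

[12] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[13] A. Naor, Y. Peres, O. Schramm and S. Sheffield, Duke Math. J. **134**, 165 (2006).

[14] R. Bebon, A. Godec and A. Rohde, arXiv:2609.01581 (2026).

[15] E. Witten, J. Differential Geom. **17**, 661 (1982).

[16] G. Nägele, Phys. Rep. **272**, 215 (1996).

[17] J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. **17**, 15 (1982).

[18] K. S. Gilroy and W. A. Phillips, Philos. Mag. B **43**, 735 (1981).
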